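\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{exmp}[thrm]{Example}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathbb G}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Extremality and the Maximum Principle for the Aronsson System of Quasiconformal Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

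\begin{abstract}
We study the system $L_\infty u=0$ that Capogna and Raich associated to the extremal problem for the trace dilation. We prove that a $C^2$ solution whose dilation has a strict maximum on the boundary is extremal among all quasiconformal mappings, and that their conjecture holds when the dilation has no local maxima. The maximum principle stated in their main theorem is shown to fail in every odd dimension $n\ge5$. We also find a system that characterizes smooth local absolute minimizers off a nowhere dense set, and show that this set cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be open. A homeomorphism $u$ of $\Om$ into $\R^n$ of class $W^{1,n}_{loc}$ is quasiconformal (qc) if $|du|^n\le K^n\det du$ a.e.\ for some $K$, where $|\cdot|$ is the Hilbert--Schmidt norm. The least such $K$ is the \emph{trace dilation}
\[
\K(u,\Om)=\|\K_u\|_{L^\infty(\Om)},\qquad \K_u=\K(du),\qquad \K(A)=\frac{|A|}{(\det A)^{1/n}}.
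\]
The extremal problem consists in minimizing the dilation under a boundary condition. In the plane the extremals are described by means of holomorphic quadratic differentials, see \cite{Ah,Ha}. Much less is known in space, where the subject goes back to Gehring and V\"ais\"al\"a \cite{GV}.

Capogna and Raich \cite{CR} localized the problem in the way Aronsson \cite{Ar} had done for Lipschitz extensions. To describe their work we need some notation. All diffeomorphisms in this paper preserve orientation. For a matrix $A$ with $\det A>0$ and a $C^2$ diffeomorphism $u$, set
\[
S_A=\frac{A^TA-\frac1n|A|^2I}{(\det A)^{2/n}},\qquad S_u=S_{du},
\]
and let $X_1,\dots,X_n$ be the rows of $du^{-1,T}S_u$, regarded as vector fields. The system $L_\infty u=0$ of \cite{CR} is
\begin{equation}\label{pde}
S_u\nabla\K_u=0,\qquad\text{or equivalently}\qquad X_i\K_u=0,\quad i=1,\dots,n.
\end{equation}
If $D$ has $C^1$ boundary and $A'$ is the differential of $u:\p D\to u(\p D)$, the \emph{tangential dilation} is $\K_{u,\p D}=|A'|/|\det A'|^{1/(n-1)}$. We set $c_n=\sqrt n\,(n-1)^{-\frac{n-1}{2n}}$.

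\begin{dfn}
Let $D\Subset\Om$ be open and nonempty. A \emph{competitor} for $u$ in $D$ is a mapping $v\in C(\bar D,\R^n)$ that is qc in $D$ and equals $u$ on $\p D$. We call $u$ \emph{extremal in $D$} if $\K(u,D)\le\K(v,D)$ for all competitors $v$, and an \emph{absolute minimizer in $\Om$} if it is extremal in every such $D$.
\end{dfn}

Only smooth competitors are allowed in \cite{CR}. Our proofs of necessary conditions use only smooth domains and smooth perturbations of $u$, so all the characterizations below hold for their notion too.

The main theorem of \cite{CR} (Theorem 1.1 in the arXiv version) makes two assertions about a $C^2$ solution of \eqref{pde}. The first is the maximum principle $\K(u,D)\le\sup_{\p D}\K_u$. The second is that $\K(u,D)\le c_n\sup_{\p D}\K_{u,\p D}^{(n-1)/n}$ if $\K_u$ has a strict maximum on $\p D$. In that case $u$ minimizes the dilation among $C^2$ competitors up to the factor $c_nn^{1/(2n)}>1$. Capogna and Raich also showed that $C^2$ absolute minimizers solve \eqref{pde}, and conjectured the converse.

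Katzourakis \cite{Ka1} disproved the conjecture by a planar example, noted that the example has a version in space, and derived a further system by letting $p\to\infty$ in the $L^p$ problems. This leaves open which solutions are minimizers. The recent general theory does not answer the question: the characterization in \cite{Ka2} concerns level-convex supremands, the maximum principle in \cite{CKM} concerns strictly radially increasing ones, and $\K$ is neither.

Our first result removes the factor $c_nn^{1/(2n)}$ and the smoothness of the competitors. Its second case needs neither a strict maximum nor any regularity of $D$.

\begin{thrm}\label{thm:extremal}
Let $u\in C^2(\Om,\R^n)$ be a diffeomorphism with $L_\infty u=0$, let $D\Subset\Om$ be open and let $k=\K(u,D)$. Assume one of the following:
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\p D$ is $C^1$ and $\K_u<k$ in $D$;
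\item some point of $\bar D$ at which $\K_u=k$ is not a local maximum of $\K_u$ in $\Om$.
\end{enumerate}
Then $u$ is extremal in $D$ among all quasiconformal competitors. In either case, if $\p D$ is $C^1$, then
\begin{equation}\label{formula}
\K(u,D)=c_n\sup_{\p D}\K_{u,\p D}^{\frac{n-1}n}.
\end{equation}
\end{thrm}

\begin{cor}\label{cor:conjecture}
Let $u\in C^2(\Om,\R^n)$ be a diffeomorphism such that $\K_u$ has no local maximum, strict or not, in $\Om$. The following are equivalent: $L_\infty u=0$; $u$ is an absolute minimizer; \eqref{formula} holds for every $D\Subset\Om$ with $C^1$ boundary.
\end{cor}

The first assertion of the theorem in \cite{CR} holds near every point at which $u$ is not conformal (Proposition \ref{prop:localmax}), but it is false in the large.

\begin{thrm}\label{thm:counter}
For every odd $n\ge5$ there are a real analytic diffeomorphism $u$ of a domain $\Om\subset\R^n$ with $L_\infty u=0$ and a smooth domain $D\Subset\Om$ such that $\K(u,D)>\sup_{\p D}\K_u$.
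\end{thrm}

The proof in \cite{CR} rules out flow lines of the $X_i$ that never leave $D$ by a lower bound for the norm of a vector valued integral, and this bound ignores cancellation. In our example the flow lines stay on compact hypersurfaces.

Corollary \ref{cor:conjecture} says nothing about mappings of constant dilation. All of them solve \eqref{pde}, and some are extremal in no smooth domain (Example \ref{ex:shear}). The missing condition is the following one.
\begin{equation}\label{H}
\parbox{0.8\textwidth}{At no point $x$ do the vectors $(Y(x),\dv Y(x))$ span $\R^{n+1}$, as $Y$ ranges over $X_1,\dots,X_n$ and their iterated Lie brackets.}
\end{equation}
This is a system of PDE for $u$, since it prescribes the vanishing of a family of determinants. Let $r(x)$ be the dimension of the span of the vectors $Y(x)$. Let $\Om_0$ be the set of points having a neighborhood in which either $\K_u$ has no local maximum, or both $\K_u$ and $r$ are constant.

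\begin{thrm}\label{thm:char}
Let $u\in C^\infty(\Om,\R^n)$ be a diffeomorphism. The set $\Om_0$ is open and dense in $\Om$, and the following are equivalent:
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $u$ is an absolute minimizer in a neighborhood of each point of $\Om_0$;
\item $L_\infty u=0$ and \eqref{H} hold in $\Om$.
\end{enumerate}
\end{thrm}

In particular, every smooth absolute minimizer satisfies \eqref{H}. In (a), one can neither replace $\Om_0$ by $\Om$ nor drop the restriction to neighborhoods (Examples \ref{ex:ridge} and \ref{ex:spiral}). If $S_u$ is invertible there is no exceptional set and $C^2$ regularity suffices.

\begin{thrm}\label{thm:teich}
Let $u\in C^2(\Om,\R^n)$ be a diffeomorphism with $\det S_u\ne0$ in $\Om$.
\begin{enumerate}
\item If $u$ is extremal in a smooth connected $D\Subset\Om$, then $\K_u$ is constant in $D$ and $\dv(\mu S_u)=0$ for some positive $\mu\in C^1(D)$.
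\item If $\K_u$ is constant in $\Om$ and $\dv(\mu S_u)=0$ for some positive $\mu\in C^1(\Om)$, then each point has a neighborhood $U$ such that $\K(u,D)<\K(v,D)$ for all open $D\Subset U$ and all competitors $v\ne u$.
\end{enumerate}
Thus $u$ is locally an absolute minimizer if and only if $\K_u$ is locally constant and the $1$-form $S_u^{-1}\dv S_u$ is closed.
\end{thrm}

For $n=2$, the equation $\dv(\mu S_u)=0$ says that $\mu S_u$ is the real part of a holomorphic quadratic differential. The mappings in Theorem \ref{thm:teich} are therefore an analogue in space of Teichm\"uller mappings.

Theorem \ref{thm:extremal} rests on a blow-up at the boundary and on the convexity of the energy of mappings into hyperbolic space. The linear harmonic mappings that serve as models appear in the work of Li and Tam \cite{LT}, and the comparison of a dilation with that of the boundary mapping goes back to \cite{GV}. Measures solving divergence equations are a known tool for $L^\infty$ problems \cite{EY,KM}, close in spirit to Hamilton's condition \cite{Ha}. The proof of Theorem \ref{thm:teich}(2) adapts the principle, due to Zhang \cite{Zh}, that critical points of strongly quasiconvex integrals minimize on small sets. Condition \eqref{H} is related to Gromov's algebraic solvability of underdetermined linear equations \cite[\S2.3.8]{Gr}.

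\begin{rmrk}
We do not decide whether the maximum principle holds for solutions when $n=3$ or $n\ge4$ is even, nor whether it holds for all absolute minimizers. We also give no general criterion at the points of $\Om\setminus\Om_0$.
\end{rmrk}

\section{Preliminaries}

We use the following standard facts, see \cite{Va,Ri,He}. A qc mapping is differentiable a.e.\ and obeys the change of variables formula. A qc mapping $w$ of $\R^n$ is quasisymmetric; in particular $|w(x)-w(a)|\le C|w(b)-w(a)|$ whenever $|x-a|\le|b-a|$. Let $w_j$ be qc mappings with bounded dilations, defined on balls that exhaust $\R^n$. If $w_j$ agrees with a fixed invertible linear map at two points $a_j,b_j$ that converge to distinct limits, then a subsequence converges locally uniformly to a qc mapping of $\R^n$. A bound $\K_{w_j}\le k$ on an open set passes to the limit, by the weak continuity of Jacobians and the lower semicontinuity of $\int\varphi|dw|^n$ for $\varphi\ge0$.

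\begin{lemma}\label{lem:glue}
Let $u$ be a $C^1$ diffeomorphism of $\Om$ and $v$ a competitor in $D\Subset\Om$. Then $v-u\in W^{1,n}_0(D)$, and the extension of $v$ by $u$ is a locally qc homeomorphism of $\Om$ onto $u(\Om)$.
\end{lemma}

\begin{proof}
We have $\int_D|dv|^n\le\K(v,D)^n|v(D)|<\infty$, and $v-u$ is continuous on $\bar D$ and vanishes on $\p D$. Hence $v-u\in W_0^{1,n}(D)$. The extension is locally quasiregular, so it is discrete, open and sense preserving by Reshetnyak's theorem. It has the same degree as $u$ on every open set $\Om'$ with $D\Subset\Om'\Subset\Om$. Therefore it takes each value in $u(\Om)$ exactly once and takes no other value.
\end{proof}

The gradient of $\K$ at $A$ is $\K(A)^{-1}A^{-1,T}S_A$. Consequently
\begin{equation}\label{variation}
\frac d{d\e}\Big|_{\e=0}\K_{u+\e\psi}=\K_u^{-1}\sum_iX_i\psi^i .
\end{equation}
The $X_i$ span the image of $S_u$. Since $S_ue_l=\sum_i\p_lu^i\,X_i$ and $\sum_iX_i(\p_lu^i)=\K_u\p_l\K_u$, for a function or a measure $\mu$ we have
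\begin{equation}\label{inner}
\dv(\mu S_ue_l)=\sum_i\p_lu^i\,\dv(\mu X_i)+\mu\,\K_u\p_l\K_u .
\end{equation}

\begin{lemma}\label{lem:algebra}
Let $\det A>0$, let $\nu$ be a unit vector and let $A':\nu^\perp\to A(\nu^\perp)$ be the restriction of $A$. Then $\K(A)^n\ge c_n^n|A'|^{n-1}/|\det A'|$, with equality if and only if $S_A\nu=0$.
\end{lemma}

\begin{proof}
Let $a>0$ be the distance from $A\nu$ to $A(\nu^\perp)$. Then $\det A=a|\det A'|$ and $|A|^2\ge|A'|^2+a^2$, with equality if and only if $A\nu\perp A(\nu^\perp)$. The function $(|A'|^2+a^2)^{n/2}/a$ attains its minimum $c_n^n|A'|^{n-1}$ only at $a^2=|A'|^2/(n-1)$. The two equality conditions together say that $A^TA\nu=\frac1n|A|^2\nu$.
\end{proof}

\section{Dilation of traces of quasiconformal mappings}

We write $x=(x',x_n)$. The first lemma says that the dilation of a suitable linear map cannot be lowered on any part of a half-space.

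\begin{lemma}\label{lem:liouville}
Let $A=\diag(\lambda_1,\dots,\lambda_{n-1},1)$ with $\lambda_i>0$ and $\sum\lambda_i^2=n-1$. Let $w$ be a qc mapping of $\R^n$ and $G=\{x:w(x)\ne Ax\}$. Assume that $\K_w\le k'<\K(A)$ a.e.\ in $G$, and that either
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $w-A$ is bounded, or
\item $G\subset\{x_n>0\}$.
\end{enumerate}
Then $G$ is empty.
\end{lemma}

\begin{proof}
In case (i) let $M$ be Euclidean space. In case (ii) we conjugate by a translation so that $G\subset\{x_n>1\}$, and let $M$ be the half-space $\{x_n>0\}$ with the hyperbolic metric $|dx|^2/x_n^2$. In both cases $A$ and $w$ map $M$ onto itself and $w(G)=A(G)$.

The distance in $M$ between $w(x)$ and $Ax$ is bounded. In case (ii), quasisymmetry applied to $x$, $(x',0)$ and $(x',-x_n)$ gives $|w(x)-Ax|\le Cx_n$, and the same argument for $w^{-1}$ gives $x_n\le Cw^n(x)$. These two inequalities bound the hyperbolic distance.

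From now on norms, Jacobians $J$ and integrals refer to the metric of $M$; this does not affect $\K$. The map $A$ is bi-Lipschitz on $M$, with $|dA|^2=n$ and $J_A$ constant. It is also harmonic. Indeed, in the hyperbolic case the horizontal components of its tension field vanish, and the vertical one is $x_n(\sum\lambda_i^2-(n-1))=0$.

Write $w(x)=\exp_{Ax}V(x)$. Then $V$ is a bounded $W^{1,n}_{loc}$ vector field along $A$ that vanishes outside $G$. The partial derivatives of $w_s=\exp_A(sV)$ are Jacobi fields in $s$. Since $M$ has nonpositive curvature, $|dw_s|^2$ is convex in $s$, and so
\[
|dw|^2\ge n+2\langle dA,\nabla V\rangle\quad\text{a.e.}
\]
Let $\theta=(k'/\K(A))^2<1$. By concavity, a.e.\ in $G$,
\[
|dw|^2\le\theta n(J_w/J_A)^{2/n}\le\theta n+2\theta(J_w/J_A-1).
\]
Hence, a.e.\ in $M$,
\[
(1-\theta)n\,\mathbf 1_G\le-2\langle dA,\nabla V\rangle+2\theta(J_w/J_A-1),
\]
because both sides vanish a.e.\ outside $G$. We integrate against a Lipschitz function $\chi\ge0$ with compact support in $\R^n$. Harmonicity and a change of variables give
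\[
-\int\chi\langle dA,\nabla V\rangle=\int_G\langle dA(\nabla\chi),V\rangle,\qquad
\int\chi\Big(\frac{J_w}{J_A}-1\Big)=\int_G\big(\chi\circ w^{-1}\circ A-\chi\big).
\]
The map $w^{-1}\circ A$ moves points by a bounded distance. Thus, with constants independent of $\chi$,
\begin{equation}\label{folner}
\int_G\chi\le C\int_G\ \sup_{B_M(x,C_0)}|\nabla\chi| .
\end{equation}
Let $B_R$ be the Euclidean ball of radius $R$ about $0$ and $m(R)=\vol_M(G\cap B_R)$. Choose $\chi$ equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$, with Euclidean Lipschitz constant $1/R$.

In case (i), \eqref{folner} gives $m(R)\le CR^{-1}m(3R)$ for $R\ge C_0$. Since $m(R)\le CR^n$, iteration yields $m(R)=0$.

In case (ii), the quantities $|y|$ and $y_n$ are comparable to $|x|$ and $x_n$ for $y\in B_M(x,C_0)$. So for some fixed $L\ge2$,
\begin{equation}\label{annulus}
m(R)\le C\int_{G\cap(B_{LR}\setminus B_{R/L})}\frac{x_n}R .
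\end{equation}
The hyperbolic volume of $B_{LR}\cap\{x_n>\e R\}$ does not depend on $R$. Therefore $m(R)\le C\e\,m(LR)+C_\e$. Moreover $m(R)\le CR^{n-1}$, because $G\subset\{x_n>1\}$. Choosing $\e$ with $C\e L^{n-1}\le\frac12$ and iterating, we find $m(R)\le2C_\e$, so $G$ has finite volume. Now the right side of \eqref{annulus} tends to $0$ as $R\to\infty$, and $\vol_M(G)=0$.

In both cases the open set $G$ has measure zero, so it is empty.
\end{proof}

\begin{prop}\label{prop:touch}
Let $u$ be a $C^1$ diffeomorphism and $w$ a qc mapping, both defined in a neighborhood $U$ of $x_0$. Assume that $w=u$ outside an open set $G\subset U$ with $x_0\in\p G$. Assume also that $G\subset\{f>0\}$, where $f\in C^1(U)$ satisfies
\[
f(x_0)=0,\qquad\nabla f(x_0)\ne0,\qquad S_u(x_0)\nabla f(x_0)=0 .
\]
Then $\K(w,G)\ge\K_u(x_0)$.
\end{prop}

\begin{proof}
Suppose not. Composing with similarities and rescaling $f$, we may assume that $x_0=u(x_0)=0$, $\nabla f(0)=e_n$, and $A=du(0)$ is as in Lemma \ref{lem:liouville}. Let $\Psi(x)=(x',f(x))$. Near $0$, replace $w$ by $(A\circ\Psi\circ u^{-1})\circ w\circ\Psi^{-1}$ and $G$ by $\Psi(G)$. Both changes of variables have differential $I$ at $0$. Thus, in a small ball about $0$, we have $w=A$ outside $G\subset\{x_n>0\}$ and $\K_w\le k'<\K(A)$ a.e.\ in $G$. Let $d(x)=\dist(x,\R^n\setminus G)$. We consider the mappings
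\[
w_j(x)=r_j^{-1}\big(w(z_j+r_jx)-Az_j\big),
\]
which equal $A$ outside $G_j=r_j^{-1}(G-z_j)$, for $z_j\to0$ and $r_j\to0$ chosen as follows.

\emph{Case 1: there are $c>0$ and $p_j\to0$ in $G$ with $d(p_j)\ge c\,(p_j)_n$.} Take $z_j=(p_j',0)$ and $r_j=(p_j)_n$. Then $B(e_n,c)\subset G_j\subset\{x_n>0\}$. A subsequence of $w_j$ converges to a qc mapping $w_\infty$ of $\R^n$ that equals $A$ on $\{x_n\le0\}$.

\emph{Case 2: there is no such sequence.} Then $d(x)=o(|x|)$. We use a standard doubling argument. Given $j$, choose $\rho\le1/j$ such that $d(x)\le|x|/(4j)$ for $|x|\le2\rho$, and pick $y_0\in G$ with $|y_0|<\rho$. As long as possible, pick $y_{l+1}\in B(y_l,jd(y_l))$ with $d(y_{l+1})>2d(y_l)$. By induction,
\[
|y_{l+1}|\le\rho+2jd(y_l)\le\rho+\tfrac12|y_l|\le2\rho .
\]
So the process stops, at a point $p_j\in G$ such that $d\le2d(p_j)$ in $B(p_j,jd(p_j))$. Take $r_j=d(p_j)$ and let $z_j$ be a point outside $G$ nearest to $p_j$. Along a subsequence, all $G_j$ contain a fixed ball. Also $w_j(0)=0$, and each point of $B(0,j-1)$ is within distance $2$ of a point where $w_j=A$. A further subsequence therefore converges to a qc mapping $w_\infty$ of $\R^n$, and each point of $\R^n$ is within distance $2$ of a point where $w_\infty=A$. By quasisymmetry, $w_\infty-A$ is bounded.

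In both cases let $G_\infty=\{w_\infty\ne A\}$. Each compact subset of $G_\infty$ lies in $G_j$ for large $j$, so $\K_{w_\infty}\le k'$ a.e.\ in $G_\infty$. The same bound holds in the ball contained in all $G_j$, so $G_\infty$ is not empty. This contradicts Lemma \ref{lem:liouville}.
\end{proof}

\begin{cor}\label{cor:trace}
Let $u$ be a $C^1$ diffeomorphism of $\Om$ and let $D\Subset\Om$ have $C^1$ boundary. Every competitor $v$ satisfies $\K(v,D)\ge c_n\sup_{\p D}\K_{u,\p D}^{(n-1)/n}$.
\end{cor}

\begin{proof}
Near $x_0\in\p D$ write $D=\{f>0\}$, where $f$ is $C^1$ and $\nu=\nabla f(x_0)$ is a unit vector. Let $A_*$ be the matrix with $\det A_*>0$ that agrees with $du(x_0)$ on $\nu^\perp$ and gives equality in Lemma \ref{lem:algebra}. The mapping $u_*=u+f\,(A_*-du(x_0))\nu$ has differential $A_*$ at $x_0$ and equals $u$ on $\p D$. Near $x_0$ it sends the complement of $D$ into the complement of $u(D)=v(D)$. Hence the mapping equal to $v$ in $D$ and to $u_*$ elsewhere is qc near $x_0$. Proposition \ref{prop:touch} gives $\K(v,D)\ge\K(A_*)=c_n\K_{u,\p D}(x_0)^{(n-1)/n}$.
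\end{proof}

\section{Extremal mappings and the equation $L_\infty u=0$}

We begin with an observation in the style of Bony \cite{Bo}.

\begin{lemma}\label{lem:flow}
Let $u\in C^2$ be a diffeomorphism with $L_\infty u=0$ and let $f$ be $C^1$ near $x$. If the restriction of $f$ to $\{\K_u=\K_u(x)\}$ has a local extremum at $x$, then $S_u(x)\nabla f(x)=0$.
\end{lemma}

\begin{proof}
The integral curve of $X_i$ through $x$ stays in the level set, so $X_if(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Let $v$ be a competitor, extended as in Lemma \ref{lem:glue}.

(a) Choose $x_*\in\p D$ with $\K_u(x_*)=k$, and write $D=\{f>0\}$ near $x_*$, with $\nabla f\neq0$. The level set $\{\K_u=k\}$ misses $D$, so $S_u\nabla f=0$ at $x_*$ by Lemma \ref{lem:flow}. Proposition \ref{prop:touch} gives $\K(v,D)\ge k$.

(b) There are values $k_j>k$ that $\K_u$ takes at points tending to $\bar D$. The level set $F_j=\{\K_u=k_j\}$ is closed in $\Om$ and disjoint from $\bar D$, and $\dist(F_j,\bar D)\to0$. For large $j$ this distance is attained at points $y_j\in F_j$ and $x_j\in\p D$. Lemma \ref{lem:flow}, applied to $|\cdot-x_j|^2$, gives
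\[
S_u(y_j)(y_j-x_j)=0 .
\]
Let $T_j=du(y_j)\,du(x_j)^{-1}$, so that $T_j\to I$ and the differential of $T_j\circ u$ at $x_j$ is $du(y_j)$. The function $f=|\cdot-y_j|^2-|x_j-y_j|^2$ is positive in $D$ and vanishes at $x_j$. Proposition \ref{prop:touch}, applied to $T_j\circ u$ and $T_j\circ v$ near $x_j$, gives
\[
k<k_j\le\K(T_j\circ v,D)\le\|T_j\|(\det T_j)^{-1/n}\,\K(v,D),
\]
where $\|\cdot\|$ is the operator norm. Letting $j\to\infty$ we obtain $\K(v,D)\ge k$. If $\p D$ is $C^1$, then $y_j-x_j$ is normal to $\p D$ at $x_j$. At a limit point $x_*$ of the $x_j$ we then have $\K_u=k$, and $S_u$ annihilates the normal.

So if $\p D$ is $C^1$, in both cases there is $x_*\in\p D$ at which $\K_u=k$ and equality holds in Lemma \ref{lem:algebra}. The inequality of that lemma at the other boundary points now yields \eqref{formula}.
\end{proof}

\begin{prop}\label{prop:localmax}
Let $u\in C^2(\Om,\R^n)$ be a diffeomorphism with $L_\infty u=0$ and let $D\Subset\Om$. Suppose there is $\xi\in\R^n$ such that $S_u\xi\ne0$ at all points of $D$ where $S_u\ne0$. Then $\K(u,D)\le\sup_{\p D}\K_u$.
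\end{prop}

\begin{proof}
Otherwise $E=\{x\in\bar D:\K_u(x)=\K(u,D)\}$ is a compact subset of $D$ on which $\K_u>\sqrt n$, and hence $S_u\ne0$. Lemma \ref{lem:flow} gives $S_u\xi=0$ at a point where $\xi\cdot x$ is maximal on $E$.
\end{proof}

The hypothesis holds if $n=2$, and in a small neighborhood of any point where $S_u\ne0$.

We turn to necessary conditions. A point of a smooth boundary $\p D$ is \emph{characteristic} if all the $X_i$ are tangent to $\p D$ there, that is, if $S_u$ annihilates the normal.

\begin{lemma}\label{lem:measure}
Let $u\in C^2(\Om,\R^n)$ be a diffeomorphism that is extremal in a smooth open set $D\Subset\Om$, and let $E=\{x\in\bar D:\K_u(x)=\K(u,D)\}$. If no point of $E\cap\p D$ is characteristic, then there is a probability measure $\mu$ concentrated on $E\cap D$ such that $\dv(\mu X_i)=0$ in $D$ for all $i$.
\end{lemma}

\begin{proof}
Let $\psi\in C^\infty(\bar D,\R^n)$ vanish on $\p D$. For small $\e$, the mapping $u+\e\psi$ is a diffeomorphism of $\bar D$ and a competitor. By \eqref{variation} and compactness, $\sum_iX_i\psi^i$ cannot be negative on all of $E$. The Hahn--Banach theorem in $C(E)$ yields a probability measure $\mu$ on $E$ with $\int\sum_iX_i\psi^i\,d\mu=0$ for all such $\psi$.

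Let $f$ be a smooth defining function for $D$, and let $\eta\in C_0^\infty(\R)$ satisfy $\eta(0)=0$ and $\eta'(0)=1$. Take $\psi=\delta\,\eta(f/\delta)\varphi$ with $\varphi\in C^\infty(\bar D,\R^n)$, and let $\delta\to0$. By dominated convergence, $\int_{\p D}\sum_i\varphi^iX_if\,d\mu=0$. Since $\varphi$ is arbitrary, $\mu$-almost every point of $\p D$ is characteristic. Hence $\mu(\p D)=0$.
\end{proof}

This gives a short proof of the necessity of \eqref{pde}, which is due to \cite{CR}.

\begin{lemma}\label{lem:necessary}
If a $C^2$ diffeomorphism $u$ is extremal in all small balls about $x$, then $L_\infty u(x)=0$.
\end{lemma}

\begin{proof}
Otherwise $S_u\nabla\K_u\ne0$ on a small closed ball $\bar D$ about $x$. Then $E\subset\p D$, and $\nabla\K_u$ is normal to $\p D$ on $E$. So $E$ contains no characteristic point and $E\cap D$ is empty, contrary to Lemma \ref{lem:measure}.
\end{proof}

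\begin{proof}[Proof of Corollary \ref{cor:conjecture}]
If $L_\infty u=0$, Theorem \ref{thm:extremal}(b) gives the other two statements. Each of these implies that $u$ is extremal in all balls, the last one by Corollary \ref{cor:trace}. Lemma \ref{lem:necessary} completes the proof.
\end{proof}

\section{Failure of the maximum principle}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The function $\K_u$ and the system \eqref{pde} are invariant under conformal changes of metric in the domain and the target. We may therefore work on $S^n$, and at the end apply a stereographic projection and, if needed, a reflection.

Let $q=n-2$ and $N=n-1=q+1$. As $q$ is odd, $S^q\subset\C^{N/2}$. We use the coordinates $(z\cos\phi,\,y\sin\phi)\in S^n$, where $0<\phi<\pi/2$, $z\in S^1\subset\C$ and $y\in S^q$. The metric is $d\phi^2+\cos^2\phi\,g_{S^1}+\sin^2\phi\,g_{S^q}$. For an integer $m$ set
\[
u(\phi,z,y)=(\Phi(\phi),\,z,\,z^my),
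\]
where $\Phi$ is a local solution, with values in $(0,\pi/2)$, of
\begin{equation}\label{ode}
\Phi'=-\sqrt{P},\qquad NP=\frac{\cos^2\Phi+m^2\sin^2\Phi}{\cos^2\phi}+q\,\frac{\sin^2\Phi}{\sin^2\phi}.
\end{equation}
Since $\Phi'<0$, the mapping $u$ is a real analytic diffeomorphism of a shell $\{\phi\in I\}$ onto another shell. The squared norm of the restriction of $du$ to a hypersurface $\{\phi=\text{const}\}$ is $NP$. Thus $|du|^2=nP$, and $\p_\phi$ is an eigenvector of $du^Tdu$ with eigenvalue $|du|^2/n$. Moreover
\[
\K_u^n=n^{n/2}P^{N/2}\,\frac{\cos\phi\,\sin^q\phi}{\cos\Phi\,\sin^q\Phi}
\]
depends only on $\phi$. Hence $L_\infty u=0$. It remains to choose $m$ and $\Phi$ so that $\K_u$ is larger at some value of $\phi$ than at a value on each side.

Put $\phi=s/m$ and $\Phi=\sigma/m$. As $m\to\infty$, equation \eqref{ode} converges, smoothly on compact subsets of $\{s,\sigma>0\}$, to
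\begin{equation}\label{limit}
\frac{d\sigma}{ds}=-\sqrt{T/N},\qquad T=1+\sigma^2+q\frac{\sigma^2}{s^2}.
\end{equation}
Up to an additive constant, $\log\K_u^n$ converges to $F=\frac N2\log T-q\log(\sigma/s)$. By continuous dependence on parameters, it suffices to find a solution of \eqref{limit} along which $F$ has a strict local maximum.

Let a dot denote $s\,d/ds$, and set $r=s\sqrt{T/N}/\sigma$ and $b=\sigma^2/T$. Then $\dot\sigma=-r\sigma$ and $\sigma^2/(s^2T)=1/(Nr^2)$. It follows that
\[
\frac{\dot T}{2T}=-rb-\frac{q(1+r)}{Nr^2},\qquad
\dot F=Nr\big(\beta(r)-b\big),\qquad\text{where }\beta(r)=\frac{q(1+r)(r^2-1)}{Nr^3}.
\]
At a point where $b=\beta(r)$ we have $\dot T/(2T)=-q(1+r)/N$, and therefore
\[
\dot r=r\Big(1+r+\frac{\dot T}{2T}\Big)=\frac{r(1+r)}N,\qquad
\dot b=-2b\Big(r+\frac{\dot T}{2T}\Big)=\frac{2b(q-r)}N .
\]
Since $\beta'/\beta=(3-r)/(r(r^2-1))$, at such a point
\[
\ddot F=rb\Big(\frac{3-r}{r-1}-2(q-r)\Big).
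\]
Because $q\ge3$, this is negative whenever $\frac32<r<q$.

Finally we show that such a point exists. Choose $r\in(\frac32,q)$ so close to $q$ that $r^3>q(r^2-1)$, and let $b=\beta(r)>0$. Then
\[
a:=1-b-\frac q{Nr^2}=\frac{r^3-q(r^2-1)}{Nr^3}>0 .
\]
At the point $(s,\sigma)$ with $s^2=Nr^2b$ and $\sigma^2=b/a$ we have $T=1/a$, and the functions $r,b$ take the chosen values. Along the solution of \eqref{limit} through this point, $F$ has a strict local maximum there.
\end{proof}

\section{Mappings of constant dilation}

\subsection{Invariant measures}

\begin{lemma}\label{lem:density}
Let $Y_1,\dots,Y_d$ be pointwise independent $C^1$ vector fields on a connected open subset of $\R^d$. A nonzero Radon measure $\mu\ge0$ with $\dv(\mu Y_i)=0$ for all $i$ is a positive $C^1$ function.
\end{lemma}

\begin{proof}
The equations can be written as $\nabla\mu=\mu\,\omega$ with $\omega$ continuous. So $\mu\in BV_{loc}$, and repeated use of the Sobolev embedding shows that $\mu$ is continuous, hence $C^1$. Along any segment $\mu$ solves a linear ODE. Thus its zero set is open and closed, and must be empty.
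\end{proof}

\begin{prop}\label{prop:calibration}
Let $u\in C^2(\Om,\R^n)$ be a diffeomorphism with $\K_u\equiv k$, and let $\mu$ be a positive continuous function with $\dv(\mu X_i)=0$ for all $i$. Each $x_0\in\Om$ has a neighborhood $U$ such that, for every open $D\Subset U$, the only competitor with $\K(v,D)\le k$ is $u$.
\end{prop}

\begin{proof}
Let $W(B)=|B|^n-k^n\det B$ and $\rho=\mu/\det du$. Then $W(du)=0$, and the rows of $\rho\,\nabla W(du)$ are the divergence free fields $nk^{n-2}\mu X_i$. Expanding the determinant, for $A$ near $du(x_0)$ and all matrices $B$ we have
\[
W(A+B)\ge W(A)+\nabla W(A)\cdot B+c\,(|B|^2+|B|^n)-\sum_\alpha a_\alpha(A)M_\alpha(B).
\]
Here $c>0$ comes from the uniform convexity of $|\cdot|^n$, the $M_\alpha$ are the minors of order at least $2$, and the $a_\alpha$ are polynomials. Note that $|M_\alpha(B)|\le C(|B|^2+|B|^n)$.

Let $v$ be a competitor and $\psi=v-u\in W_0^{1,n}(D)$. Then
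\[
\int_D\rho\,\nabla W(du)\cdot d\psi=0\qquad\text{and}\qquad\int_DM_\alpha(d\psi)=0 .
\]
Take $U$ so small that $\rho\ge\rho(x_0)/2$ in $U$ and the functions $\rho\,a_\alpha(du)$ are close to their values at $x_0$. Subtracting these values, we obtain
\[
\int_D\rho\,W(dv)\ge\frac{c\rho(x_0)}4\int_D\big(|d\psi|^2+|d\psi|^n\big).
\]
If $\K(v,D)\le k$ then $W(dv)\le0$, so $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:teich}]
In (1) the $X_i$ are independent, so $\p D$ has no characteristic points. The measure $\mu$ of Lemma \ref{lem:measure} is a positive $C^1$ function by Lemma \ref{lem:density}. It is concentrated on $E$, so $\K_u$ is constant in $D$, and \eqref{inner} gives $\dv(\mu S_u)=0$. Part (2) follows from \eqref{inner} and Proposition \ref{prop:calibration}. For the last statement, note that $\dv(\mu S_u)=0$ means $\nabla\log\mu=-S_u^{-1}\dv S_u$.
\end{proof}

\subsection{Domains without characteristic points}

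To use Lemma \ref{lem:measure} when $S_u$ is singular we need suitable domains. In the first Heisenberg group, tori of revolution provide well known examples (see for instance \cite{BGM}). The next proof iterates this construction.

\begin{lemma}\label{lem:nonchar}
Let $X_1,\dots,X_n$ be smooth vector fields whose iterated brackets span $\R^n$ at each point of an open set $U$. There is a nonempty smooth open set $D\Subset U$ such that at each point of $\p D$ some $X_i$ is transversal to $\p D$.
\end{lemma}

\begin{proof}
Choose a point of $U$ near which the brackets of length at most $l$ span a space of constant dimension, for each $l$. We use the nilpotent approximation at such a point \cite[\S5]{Be}: there are coordinates centered at the point, and a Carnot group structure on $\R^n$ with dilations $\delta_\e$, such that the fields $\e(\delta_{1/\e})_*X_i$ converge locally uniformly, as $\e\to0$, to left invariant fields spanning the first layer. Transversality along a compact hypersurface is an open condition. So it suffices to find, in every Carnot group $\G$, a bounded smooth open set whose boundary is transversal to the horizontal distribution.

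We argue by induction on $\dim\G$. If $\G$ is abelian, take a ball. Otherwise let $V_1\oplus\dots\oplus V_s$, $s\ge2$, be the stratification, and fix a unit vector $Z\in V_s$. The quotient $\G'=\G/\exp(\R Z)$ is a Carnot group, and the projection identifies the first layers. Let $D'\subset\G'$ be given by the inductive hypothesis and let $\sigma:\G'\to\G$ be a smooth section. Then
\[
\Theta_0(t,y)=\exp(tZ)\,\sigma(y)
\]
is an embedding of $\R\times\bar D'$, and $\Theta_0(\R\times\p D')$ is transversal to the horizontal distribution. We bend this cylinder so that it closes up.

By Chow's theorem there is a smooth horizontal curve $c:[0,1]\to\G$ from the identity to $\exp(-Z)$ that is constant near its endpoints. Since $Z$ is central, $c(\tau)\exp(\tau Z)$ is a smooth loop whose left logarithmic derivative has $V_s$-component $Z$. Let $0<\eta<\frac14$. As $\dim\G\ge3$, a small perturbation of this loop is an embedding $\gamma:\R/\Z\to\G$ such that the $V_s$-component $Z(\tau)$ of $\gamma^{-1}\gamma'$ satisfies $|Z(\tau)-Z|<\eta$. For $R>0$ set
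\[
\gamma_R(t)=\delta_R\gamma(R^{-s}t),\qquad \Theta(t,y)=\gamma_R(t)\,\sigma(y),\qquad (t,y)\in(\R/R^s\Z)\times\bar D' .
\]
We have $\gamma_R^{-1}\gamma_R'=Z(R^{-s}t)+O(1/R)$, which is within $2\eta$ of $Z$ for large $R$. Hence, for each fixed $L$ and uniformly in $t_0$, the map
\begin{equation}\label{tube}
(t,y)\mapsto\gamma_R(t_0)^{-1}\Theta(t_0+t,y),\qquad |t|\le L,\quad y\in\bar D',
\end{equation}
is within $O(\eta)$ of $\Theta_0$ in the $C^1$ norm. For small $\eta$ it is an embedding, and the image of $[-L,L]\times\p D'$ is transversal to the horizontal distribution. By left invariance, it remains only to choose $L$ so that $\Theta$ is injective.

Suppose $\Theta(t,y)=\Theta(t_0,y_0)$, and let $\tau=R^{-s}t$, $\tau_0=R^{-s}t_0$. Then $\gamma(\tau_0)^{-1}\gamma(\tau)\in\delta_{1/R}(Q)$, where $Q=\sigma(\bar D')\sigma(\bar D')^{-1}$ is compact. Since $\gamma$ is an embedding, $\tau-\tau_0$ tends to $0$ modulo $1$ as $R\to\infty$, uniformly over all such pairs. The $V_s$-component of $\log(\gamma(\tau_0)^{-1}\gamma(\tau))$ equals $(\tau-\tau_0)Z(\tau_0)+O(|\tau-\tau_0|^2)$, and its norm is at most $C_QR^{-s}$, with $C_Q$ depending only on $Q$. So $|t-t_0|\le2C_Q$ for large $R$. We take $L=2C_Q$, then $\eta$ small, then $R$ large. The injectivity of \eqref{tube} shows that $\Theta$ is an embedding, and the interior of its image is the required set.
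\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The set $\Om_0$ is open. If a ball does not meet $\Om_0$, the local maxima of $\K_u$ are dense in it, so $\K_u$ is constant there. The lower semicontinuous function $r$ is constant on a smaller ball, which then lies in $\Om_0$. This contradiction shows that $\Om_0$ is dense.

For a vector field $Y$ let $\mathcal D_Y\mu=\dv(\mu Y)=Y\mu+\mu\dv Y$, and let $\hat Y=Y+(\dv Y)\p_t$ on $\Om\times\R$. Since $\dv[Y,Y']=Y\dv Y'-Y'\dv Y$, both $Y\mapsto\mathcal D_Y$ and $Y\mapsto\hat Y$ preserve brackets.

(a)$\Rightarrow$(b). By Lemma \ref{lem:necessary} and density, $L_\infty u=0$ in $\Om$. The set where \eqref{H} fails is open. If it is not empty, it contains an open set $U$ in which $u$ is an absolute minimizer. Shrinking $U$, we find brackets $Y_\alpha$ and smooth functions $f_\alpha$ with
\[
\sum f_\alpha Y_\alpha=0,\qquad\sum f_\alpha\dv Y_\alpha=1\qquad\text{in }U.
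\]
Also $r=n$ in $U$. Lemmas \ref{lem:nonchar} and \ref{lem:measure} give an open set $D\Subset U$ and a probability measure $\mu$ on $D$ with $\mathcal D_{X_i}\mu=0$. Then $\mathcal D_{Y_\alpha}\mu=0$ for all $\alpha$, and $\mu=\sum f_\alpha\mathcal D_{Y_\alpha}\mu=0$, a contradiction.

(b)$\Rightarrow$(a). Near a point of $\Om_0$ where $\K_u$ has no local maximum we apply Corollary \ref{cor:conjecture}. So assume that $\K_u\equiv k$ and $r$ is constant near the point.

If $r<n$, the Frobenius theorem gives a neighborhood $U$ and a function $f$ with $\nabla f\ne0$ and $X_if=0$ in $U$. Given $D\Subset U$, let $x_0$ minimize $f$ on $\bar D$. Then $x_0\in\p D$ and $f>f(x_0)$ in $D$. By Proposition \ref{prop:touch}, every competitor has $\K(v,D)\ge k$.

If $r=n$, then by \eqref{H} the fields $\hat Y$ span an involutive distribution of rank $n$ that is transversal to $\p_t$. A local integral manifold is a graph $t=h(x)$ with $X_ih=\dv X_i$. Then $\mu=e^{-h}$ satisfies $\dv(\mu X_i)=0$, and Proposition \ref{prop:calibration} applies.
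\end{proof}

\section{Examples}

\begin{exmp}[The conjecture of \cite{CR} fails locally for all $n\ge3$]\label{ex:shear}
Let $\varrho=(x_1^2+x_2^2)^{1/2}$ and $u(x)=x+\varrho\,e_n$ on $\{\varrho>0\}$. Then $\K_u^2=n+1$, so $L_\infty u=0$. We compute
\[
X_i=-\tfrac1ne_i+\tfrac{n+1}n(\p_i\varrho)\,e_n\quad(i<n),\qquad X_n=-\tfrac1ne_n+\nabla\varrho .
\]
These fields are independent. For $\mu=e^h$, the equations $\dv(\mu X_i)=0$ are equivalent to
\[
\p_nh=-\frac1{(n+1-\frac1n)\varrho},\qquad \p_ih=(n+1)\,\p_i\varrho\;\p_nh\quad(i<n).
\]
They have no solution on any open set, because $\p_n\p_\varrho h=0$ while $\p_\varrho\p_nh\ne0$. By Theorem \ref{thm:teich}, $u$ is extremal in no smooth domain.
\end{exmp}

\begin{exmp}[Local minimality does not imply global minimality]\label{ex:spiral}
Let $n$ be even and $u(y)=e^{i\log|y|}y$ on $\C^{n/2}\setminus\{0\}$. Let $\xi=y/|y|$ and let $J$ be multiplication by $i$. Then $\det du=1$ and
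\begin{equation}\label{spiral}
du^Tdu=I+Q,\qquad Q=\xi\otimes J\xi+J\xi\otimes\xi+\xi\otimes\xi,\qquad \dv Q=\frac{(n-1)\xi+nJ\xi}{|y|}.
\end{equation}
So $\K_u$ is constant, $S_u=Q-\frac1nI$ is invertible, and $\dv(|y|^{-n}S_u)=0$. By Theorem \ref{thm:teich}, $u$ is an absolute minimizer near each point. But it is not extremal in $\{1<|y|<e^{2\pi}\}$, where the identity is a competitor.
\end{exmp}

\begin{exmp}[The set $\Om_0$ cannot be replaced by $\Om$]\label{ex:ridge}
Write the points of $\R^6$ as $(x_1,x_2,y)$ with $y\in\C^2$. For $y\ne0$ put $x_2=\varrho\tanh t$, $|y|=\varrho/\cosh t$ and $\xi=y/|y|\in S^3$. The Euclidean metric is conformal to
\[
g_{S^3}+dt^2+\cosh^2t\;\frac{dx_1^2+d\varrho^2}{\varrho^2}.
\]
For small $|t|$ let $u(x_1,\varrho,t,\xi)=(x_1,\varrho,T(t),e^{i\log\varrho}\xi)$, where
\[
T'=\sqrt P,\qquad T(0)=0,\qquad 5P=3+\frac{2\cosh^2T+1}{\cosh^2t}.
\]
As in the proof of Theorem \ref{thm:counter}, $L_\infty u=0$, and
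\[
\log\K_u^6=\text{const}+\tfrac52\log P-2\log\frac{\cosh T}{\cosh t}=\text{const}-\tfrac9{20}t^2+O(t^4).
\]
The $X_i$ and their brackets are tangent to the hypersurfaces $\{t=\text{const}\}$, so $r\le5$ and \eqref{H} holds.

On the hyperplane $\Pi=\{x_2=0\}$ we have $u(x_1,0,y)=(x_1,0,e^{i\log|y|}y)$. There $S_u$ annihilates $e_2$, and its restriction to $\Pi$ is a constant multiple of the invertible matrix $\Sigma=Q-\frac15I$, with $Q$ as in \eqref{spiral}. Suppose that $u$ is extremal in a small ball $D$ centered on $\Pi$. The set $E$ of Lemma \ref{lem:measure} is $\bar D\cap\Pi$, and it contains no characteristic point. By that lemma and \eqref{inner}, some probability measure on $D\cap\Pi$ satisfies $\dv(\mu\Sigma)=0$ in $D\cap\Pi$. By Lemma \ref{lem:density}, the form
\[
\Sigma^{-1}\dv\Sigma=\Sigma^{-1}\frac{3\xi+4J\xi}{|y|}=\frac{115\,\xi-5J\xi}{29\,|y|}
\]
is then closed. This is false: $\xi/|y|$ is a gradient, while $J\xi/|y|$ restricts to a contact form on each sphere $\{|y|=\text{const}\}$ in $\C^2$. So $u$ satisfies Theorem \ref{thm:char}(b), but is an absolute minimizer near no point of $\Pi$.
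\end{exmp}

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, On quasiconformal mappings, \emph{J. Analyse Math.} 3 (1954), 1--58.

\bibitem{Ar} G. Aronsson, Extension of functions satisfying Lipschitz conditions, \emph{Ark. Mat.} 6 (1967), 551--561.

\bibitem{BGM} A. Banerjee, N. Garofalo and I. H. Munive, Higher order boundary Schauder estimates in Carnot groups, arXiv:2210.12950.

\bibitem{Be} A. Bella\"iche, The tangent space in sub-Riemannian geometry, in \emph{Sub-Riemannian Geometry}, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem{Bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969), 277--304.

\bibitem{CR} L. Capogna and A. Raich, An Aronsson type approach to extremal quasiconformal mappings, \emph{J. Differential Equations} 253 (2012), 851--877; arXiv:1011.2988.

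\bibitem{CKM} S. Carano, N. Katzourakis and R. Moser, Energy maximum principles for vectorial higher-order absolute minimisers in $L^\infty$ and $L^p$, arXiv:2606.07767.

\bibitem{EY} L. C. Evans and Y. Yu, Various properties of solutions of the infinity-Laplacian equation, \emph{Comm. Partial Differential Equations} 30 (2005), 1401--1428.

\bibitem{GV} F. W. Gehring and J. V\"ais\"al\"a, The coefficients of quasiconformality of domains in space, \emph{Acta Math.} 114 (1965), 1--70.

\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Ha} R. S. Hamilton, Extremal quasiconformal mappings with prescribed boundary values, \emph{Trans. Amer. Math. Soc.} 138 (1969), 399--406.

\bibitem{He} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{Ka1} N. Katzourakis, Optimal $\infty$-quasiconformal immersions, \emph{ESAIM Control Optim. Calc. Var.} 21 (2015), 561--582.

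\bibitem{Ka2} N. Katzourakis, Semi-differentiability of generalised $L^\infty$ envelopes with applications to supremal functionals, arXiv:2609.27918.

\bibitem{KM} N. Katzourakis and R. Moser, Minimisers of supremal functionals and mass-minimising 1-currents, \emph{Calc. Var. Partial Differential Equations} 64 (2025), Paper No. 26.

\bibitem{LT} P. Li and L.-F. Tam, Uniqueness and regularity of proper harmonic maps, \emph{Ann. of Math.} 137 (1993), 167--201.

\bibitem{Ri} S. Rickman, \emph{Quasiregular Mappings}, Springer, 1993.

\bibitem{Va} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.

\bibitem{Zh} K. Zhang, Remarks on quasiconvexity and stability of equilibria for variational integrals, \emph{Proc. Amer. Math. Soc.} 114 (1992), 927--930.

\end{thebibliography}
\end{document}
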